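# Sharper colouring bounds for disjointness graphs of segments and monotone curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach, Tardos and Tóth proved that a disjointness graph of segments in $\mathbb R^d$ with clique number $k$ has chromatic number at most $k^4+k^3$. We improve this to $k(k+1)^2(k+2)/12+k$, again with a polynomial-time algorithm. In the plane the last term can be dropped, and the bound then holds for all compact convex sets and all $x$-monotone curves. For such curves it is optimal for every $k$, which closes a gap left by Pach and Tomon. We lower the exponent to $3$ for segments of equal length and to $2$ for lines. We also construct planar families of segments that need $\binom{k+1}{2}$ colours.

## 1. Introduction

All families are finite and nonempty unless stated otherwise, and segments are closed. The *disjointness graph* of a family $\mathcal S$ has vertex set $\mathcal S$, with two members adjacent when they are disjoint. We write $\chi(\mathcal S)$ and $\omega(\mathcal S)$ for its chromatic number and clique number. A *packing* is a subfamily of pairwise disjoint members, that is, a clique. Put

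$$f(k)=\frac{k(k+1)^2(k+2)}{12}=\frac{k+1}{2}\binom{k+2}{3}.$$

### Previous results

Let $k=\omega(\mathcal S)$.

- Larman, Matoušek, Pach and Törőcsik [4] (see also [7]) proved $\chi\le k^4$ for convex sets and $x$-monotone curves in the plane. They covered the disjointness graph by four comparability graphs. For general unions of four comparability graphs, $k^4$ is optimal [1].
- Pach, Tardos and Tóth [5] proved $\chi\le k^4+k^3$ for segments in $\mathbb R^d$, and $\chi\le k^3$ for lines in $\mathbb R^d$.
- Pach and Tomon [6] improved the planar bound to $k^3(k+1)/2$. Inserting this into the proof in [5] gives $k^3(k+1)/2+k^3$ for segments in $\mathbb R^d$. To my knowledge, these are the best previous general upper bounds.
- Pach and Tomon [6] also proved $\chi\le f(k)$ for $x$-monotone curves that *all meet one vertical line*. For *grounded* $x$-monotone curves, whose left endpoints lie on one vertical line, they proved $\chi\le\binom{k+1}2$. They constructed curves attaining both bounds for every $k\ge2$. For unrestricted $x$-monotone curves, this left the optimal bound between $f(k)$ and $k^3(k+1)/2$.
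- For straight segments, the best previous lower bound I know is $k^{1.4669}$, for infinitely many $k$. It follows from Kynčl's Ramsey construction [3].

### New results

**Theorem 1.** *Every family $\mathcal S$ of segments in $\mathbb R^d$, $d\ge 2$, with $\omega(\mathcal S)=k$ satisfies*

$$\chi(\mathcal S)\le \frac{k(k+1)^2(k+2)}{12}+k.$$

*Given the segments, a polynomial-time algorithm finds a packing $K$ and a proper colouring with at most $f(|K|)+|K|$ colours.*

Asymptotically, this improves the main theorem of [5] by a factor of $12$, and the combination of [5] and [6] by a factor of $6$. For every $k\ge2$ it is smaller even than the previous planar bound.

**Theorem 2.** *Every family $\mathcal S$ of $x$-monotone curves or nonempty compact convex sets in the plane satisfies $\chi(\mathcal S)\le f(\omega(\mathcal S))$.*

Together with the construction in [6], this shows that **$f$ is exactly the optimal bounding function for $x$-monotone curves**.

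Taking a largest colour class gives a Ramsey-type consequence. Any $n$ objects as in Theorem 1 or 2 include $((12-o(1))n)^{1/5}$ that are pairwise disjoint or pairwise intersecting. The previous planar bound was $((2+o(1))n)^{1/5}$ [6].

Our passage from the plane to $\mathbb R^d$ also saves powers of $k$. Let $F_d(k)$ be the largest chromatic number of a family of segments in $\mathbb R^d$ with clique number at most $k$.

**Theorem 3.** *Let $\mathcal S$ be a family in $\mathbb R^d$ with $\omega(\mathcal S)=k$.*

1. *If $\mathcal S$ consists of segments of equal length, then $\chi(\mathcal S)\le k^3+O(k^{8/3})$.*
2. *If $\mathcal S$ consists of lines, then $\chi(\mathcal S)\le k^2+2k-2$.*
3. *For every $d\ge 2$, we have $F_d(k)\le F_2(k)+O(k^{11/4})$.*

*The implied constants are absolute.*

In part 3, the argument of [5] gives the error term $k^3$.

**Theorem 4.** *For every $k\ge1$ there is a family of grounded straight segments in the plane with $\omega=k$ and $\chi=\binom{k+1}{2}$.*

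Thus the Pach–Tomon bound for grounded curves is already attained by segments. For arbitrary segments I do not improve the exponent $4$. The results here give

$$\binom{k+1}{2}\le F_d(k)\le f(k)+k .$$

## 2. The plane

The argument of [4] colours an object by its heights in four partial orders. We instead count pairwise disjoint objects inside four regions associated with it. Inclusions between the regions force inequalities between the four numbers, and these inequalities save colours.

### 2.1 Colouring by regions

**Lemma 5.** *Let $\mathcal S$ be a family of $n$ nonempty sets, and let $I$ be a finite nonempty poset. Suppose that sets $B_i(s)$, for $i\in I$ and $s\in\mathcal S$, satisfy the following.*

- *(a) $s\cap B_i(s)=\emptyset$.*
- *(b) $B_i(s)\subseteq B_j(s)$ whenever $i\le j$.*
- *(c) Any two disjoint members can be named $s,t$ so that $s\cup B_i(s)\subseteq B_i(t)$ for some $i\in I$.*

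*Then there is a packing of some size $w\ge1$, and a proper colouring whose colours are order-preserving maps $I\to\{0,\dots,w-1\}$. Given a triple $(s,t,i)$ as in (c) for every disjoint pair, both can be found in time polynomial in $n$ and $|I|$.*

**Proof.** For every $i$ and $s$, maintain a packing $K_i(s)$ all of whose members are contained in $B_i(s)$. Initially these packings are empty. Apply the following updates for as long as possible.

1. If $i\le j$ and $|K_j(s)|<|K_i(s)|$, replace $K_j(s)$ by $K_i(s)$.
2. If $(s,t,i)$ is one of the given triples and $|K_i(t)|\le |K_i(s)|$, replace $K_i(t)$ by $K_i(s)\cup\{s\}$.

The first update preserves the invariant by (b), and the second by (a) and (c). Each update increases $\sum_{i,s}|K_i(s)|$, so there are at most $|I|n^2$ updates.

At the end, give $s$ the colour $i\mapsto |K_i(s)|$. This map is order-preserving because update 1 no longer applies. Disjoint members have different colours because update 2 no longer applies.

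Choose $(i,s)$ with $|K_i(s)|$ largest. By (a), $K_i(s)\cup\{s\}$ is a packing of size $w=|K_i(s)|+1$. All colours take values in $\{0,\dots,w-1\}$. ∎

### 2.2 Proof of Theorem 2

Call a nonempty compact set $s\subset\mathbb R^2$ *admissible* if its projection to the $x$-axis is an interval $[l(s),r(s)]$ and every nonempty vertical section of $s$ is an interval. Single points count as intervals. Nonempty compact convex sets and $x$-monotone curves are admissible.

For $T\subseteq\{L,R\}$, let $B_T(s)$ be the union of

- the points with abscissa in $[l(s),r(s)]$ that lie strictly below the corresponding vertical section of $s$;
- the half-plane $x<l(s)$, if $L\in T$;
- the half-plane $x>r(s)$, if $R\in T$.

Order the four sets $T$ by inclusion. Conditions (a) and (b) of Lemma 5 are immediate. The next lemma gives (c). It is the classification of disjoint pairs from [4], expressed through regions.

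**Lemma 6.** *Let $s,t$ be disjoint admissible sets.*

*(i) If $r(t)<l(s)$, then $s\cup B_{\{R\}}(s)\subseteq B_{\{R\}}(t)$.*

*(ii) If their projections meet, then one of them, say $s$, lies below the other on every vertical line meeting both. In that case $s\cup B_T(s)\subseteq B_T(t)$ for every $T$ such that*

$$
\begin{aligned}
l(s)\le l(t)\ \text{ if } L\in T,&\qquad l(s)\ge l(t)\ \text{ if } L\notin T,\\
r(s)\ge r(t)\ \text{ if } R\in T,&\qquad r(s)\le r(t)\ \text{ if } R\notin T.
\end{aligned}
$$

*At least one such $T$ exists.*

**Proof.** (i) Every point of $s\cup B_{\{R\}}(s)$ has abscissa at least $l(s)>r(t)$.

(ii) Let $J$ be the intersection of the two projections. The set of $\xi\in J$ for which there are $(\xi,u)\in s$ and $(\xi,v)\in t$ with $u\le v$ is compact. So is the set defined with $u\ge v$. The sections of $s$ and $t$ are disjoint intervals, so these two sets partition $J$. Since $J$ is connected, one of them is empty. This proves the first assertion.

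A suitable $T$ clearly exists. Fix one, and let $p\in s\cup B_T(s)$ have abscissa $\xi$.

Suppose $\xi<l(t)$. If $L\notin T$, every point of $s\cup B_T(s)$ has abscissa at least $l(s)\ge l(t)$, a contradiction. Hence $L\in T$, and $p\in B_T(t)$. The case $\xi>r(t)$ is symmetric.

Now suppose $l(t)\le\xi\le r(t)$. If $\xi<l(s)$, then $L\in T$, which gives the contradiction $l(s)\le l(t)\le\xi$. Similarly, $\xi>r(s)$ is impossible. Thus $\xi\in J$, and $p$ lies in or below the section of $s$. It therefore lies strictly below the section of $t$, so $p\in B_T(t)$. ∎

Lemma 5 now gives a packing of size $w$ and a colouring by integer quadruples $(a,b,c,e)$ with

$$0\le a\le b\le e\le w-1,\qquad a\le c\le e.$$

For a given value $m=e-a+1$, there are $w-m+1$ choices of $(a,e)$ and $m^2$ choices of $(b,c)$. Hence the number of colours is at most

$$\sum_{m=1}^w(w-m+1)m^2=\frac{w(w+1)^2(2w+1)}6-\frac{w^2(w+1)^2}{4}=f(w).$$

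Since $w\le\omega(\mathcal S)$, Theorem 2 follows. ∎

For segments, the triples required by Lemma 5 are found by elementary comparisons. The packing and the colouring can therefore be computed in polynomial time.

### 2.3 Segments of equal length

For equal lengths, three regions suffice.

**Lemma 7.** *A planar family of segments of equal length with clique number $w$ has chromatic number at most $w^2(w+1)$.*

**Proof.** We may assume that the length is positive and, after a rotation, that no segment is vertical. Split the family according to whether the slope is nonnegative or negative. By reflection, it suffices to colour the first part with $w\binom{w+1}2$ colours. In this part, the width $r(s)-l(s)$ is a decreasing function of the slope.

Let $H(s)$ be the open half-plane below the line of $s$. We use the regions

$$X(s)=H(s)\cap\{x\le r(s)\},\qquad Y(s)=H(s)\cup\{x<l(s)\},\qquad B_{\{R\}}(s).$$

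All three avoid $s$, and $X(s)\subseteq Y(s)$. Lemma 5 therefore gives at most $w\binom{w+1}2$ colours once we check (c).

Pairs with disjoint projections are covered by Lemma 6(i). Otherwise, let $s$ lie below $t$. If $l(s)\ge l(t)$ and $r(s)\ge r(t)$, apply Lemma 6(ii) with $T=\{R\}$. So assume that $l(s)<l(t)$ or $r(s)<r(t)$.

Suppose first that the slope of $s$ is at least that of $t$. Then $s$ is no wider than $t$, so $r(s)<r(t)$ in either case. The line of $s$ is strictly below the line of $t$ at abscissa $r(s)$, and hence at all smaller abscissae. Thus $s\cup X(s)\subseteq X(t)$.

Suppose next that the slope of $s$ is smaller. Then $s$ is wider than $t$, so $l(s)<l(t)$ in either case. The line of $s$ is strictly below the line of $t$ at abscissa $l(t)$, and hence at all larger abscissae. Thus $s\cup Y(s)\subseteq Y(t)$. ∎

## 3. From the plane to higher dimensions

Let $\mathcal S$ be a family of segments in $\mathbb R^d$. A *planar routine with bound $g$* takes a coplanar subfamily $\mathcal P\subseteq\mathcal S$. It returns a packing $Z\subseteq\mathcal P$ and a proper colouring of $\mathcal P$ with at most $g(|Z|)$ colours. We allow $\mathcal P$ to be empty and set $g(0)=0$.

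**Proposition 8.** *Suppose that $\mathcal S$ has a planar routine with bound $g$. Let $k\ge1$ and put*

$$\rho=\max_{1\le w\le k}\frac{\min\{g(w),k\}}{w}.$$

*In polynomial time, counting each call to the routine as one step, one can find one of the following:*

- *a packing of size $k+1$; or*
- *packings $Y_1,\dots,Y_t$, each contained in a plane, with $\sum_b|Y_b|\le k$, together with a proper colouring of $\mathcal S$ in which the number of colours is at most*

$$\sum_{b=1}^t g(|Y_b|)+k+(1+\rho)\left(\binom{k+1}2-1\right).\tag{1}$$

*If $g(w)\le k$ for all $w\le k$, one may take $t=0$.*

The second stage of the proof is the piercing-point argument of [5, Theorem 9]. The first stage adapts the point–plane description in [5, Claim 7]. We apply it to the segments themselves rather than to their supporting lines, and we pass only the expensive planes to the second stage.

**Proof.** If the procedure ever produces more than $k$ pairwise disjoint segments, it stops and returns $k+1$ of them. Assume that this never happens. Every colouring step below uses new colours.

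**Stage 1.** Put $\mathcal S_1=\mathcal S$. While $\mathcal S_i$ is nonempty, perform round $i$ as follows.

Choose an oriented line $\ell$ containing a member of $\mathcal S_i$. Among the members of $\mathcal S_i$ contained in $\ell$, choose one, $z_i$, whose last endpoint $p$ comes first. Let $\mathcal N_i$ consist of the members of $\mathcal S_i$ that meet $z_i$, including $z_i$ itself. Put $\mathcal S_{i+1}=\mathcal S_i\setminus\mathcal N_i$.

The segments $z_1,z_2,\dots$ are pairwise disjoint, so there are at most $k$ rounds. Any packing in $\mathcal N_i$ can be extended by $z_1,\dots,z_{i-1}$. Every packing that we find in $\mathcal N_i$ therefore has size at most

$$j=k-i+1.$$

If $j=1$, we check all pairs in $\mathcal N_i$. They all intersect, so one colour suffices.

Suppose that $j\ge2$. By the choice of $z_i$, all members of $\mathcal N_i$ contained in $\ell$ contain $p$. Give them one colour. Every other member of $\mathcal N_i$ meets $\ell$ in exactly one point and spans a unique plane with $\ell$.

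List these planes as $\pi_1,\dots,\pi_m$ and process them in order, starting with no marked points. At step $a$:

- let $\mathcal P_a$ consist of the members of $\mathcal N_i$ that lie in $\pi_a$, do not lie in $\ell$, and contain no marked point;
- apply the routine to $\mathcal P_a$, obtaining a packing $Z_a$;
- mark the points where the members of $Z_a$ meet $\ell$.

Distinct planes through $\ell$ meet only in $\ell$. Hence $Z_1\cup\dots\cup Z_m$ is a packing, and $\sum_a|Z_a|\le j$. In particular, there are at most $j$ marked points. Every uncoloured member of $\mathcal N_i$ outside $\bigcup_a\mathcal P_a$ contains a marked point. We colour these members with one colour per marked point.

If $g(|Z_a|)\le k$, colour $\mathcal P_a$ as the routine does. Otherwise, *defer* $\mathcal P_a$ and reserve $k$ colours for its plane. The number of colours used or reserved in this round is at most

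$$1+j+\sum_a\min\{g(|Z_a|),k\}\le 1+(1+\rho)j.$$

Over all rounds, the total is at most

$$1+\sum_{j=2}^k\bigl(1+(1+\rho)j\bigr)=k+(1+\rho)\left(\binom{k+1}2-1\right).\tag{2}$$

**Stage 2.** Let $\sigma_1,\dots,\sigma_t$ be the distinct planes of the deferred families. Each has $k$ reserved colours of its own. Assign every deferred segment to the last plane in this list that contains it, and let $\mathcal D_b$ be the family assigned to $\sigma_b$.

For $b=1,\dots,t$ we construct $Y_b\subseteq\mathcal D_b$ so that $Y_1\cup\dots\cup Y_b$ is a packing. At step $b$, the packing $Y=Y_1\cup\dots\cup Y_{b-1}$ has at most $k$ members. By the assignment rule, none of them is contained in $\sigma_b$, so each meets $\sigma_b$ in at most one point.

The members of $\mathcal D_b$ containing one of these at most $k$ points are coloured with the reserved colours, one colour per point. All other members of $\mathcal D_b$ are disjoint from every member of $Y$. Apply the routine to them. It colours them with at most $g(|Y_b|)$ colours and returns the required packing $Y_b$.

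All segments are now coloured, and $\sum_b|Y_b|\le k$. Adding $\sum_b g(|Y_b|)$ to (2) gives (1). If $g(w)\le k$ for all $w\le k$, nothing is deferred. ∎

## 4. Proofs of Theorems 1 and 3

### Proof of Theorem 1

We show that, given $k$, one can find in polynomial time either a packing of size $k+1$ or a proper colouring with at most $f(k)+k$ colours.

This suffices. Run the procedure for $k=1,2,\dots$ until it first returns a colouring. A packing of size $k$ is then supplied by the preceding run, or by any single segment if $k=1$.

The case $k=1$ is trivial, so let $k\ge2$. Section 2.2 gives a polynomial-time planar routine with bound $f$. Since $f(1)=1$, we have $\rho\le k/2$. Apply Proposition 8. We may assume that it returns $Y_1,\dots,Y_t$ and a colouring.

**Case 1: some $Y_b$ has size $k$.** Let $\sigma$ be a plane containing $Y_b$. Apply the routine to all members of $\mathcal S$ contained in $\sigma$. Either it finds a packing larger than $k$, or it colours them with at most $f(k)$ colours.

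Every other segment meets $\sigma$ in at most one point, so it meets at most one member of $Y_b$. If it meets none, we have a packing of size $k+1$. Otherwise, colour it by the unique member of $Y_b$ that it meets.

If two disjoint segments receive the same colour $y$, replacing $y$ by these two segments in $Y_b$ gives a packing of size $k+1$. If not, we have a proper colouring with at most $f(k)+k$ colours.

**Case 2: every $Y_b$ has size at most $k-1$.** The function $f$ is increasing and convex on $[0,\infty)$ with $f(0)=0$, so it is superadditive. If some $Y_b$ has size $v\ge1$, then

$$\sum_b f(|Y_b|)\le f(v)+f(k-v)\le f(k-1)+f(1)=f(k-1)+1.$$

The resulting bound holds trivially if there is no nonempty $Y_b$. By (1), the number of colours is at most

$$f(k-1)+1+k+\left(1+\frac k2\right)\left(\binom{k+1}2-1\right)=f(k-1)+\frac k2+\frac{k(k+1)(k+2)}4 .$$

Since $f(k)-f(k-1)=k(k+1)(2k+1)/6$, this equals

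$$f(k)+\frac k2+\frac{k(k+1)(4-k)}{12}.$$

Finally, $(k+1)(4-k)\le6$ for $k\ge2$, so this is at most $f(k)+k$. ∎

### Proof of Theorem 3

Here no packing of size $k+1$ exists, so Proposition 8 always gives (1). We use the following estimate. If $g(w)\le Cw^\gamma$ with $C,\gamma\ge1$, then

$$\rho\le Ck^{1-1/\gamma}.\tag{3}$$

Indeed, for $w\le k^{1/\gamma}$ we have $g(w)/w\le Ck^{1-1/\gamma}$, and for larger $w$ we have $k/w\le k^{1-1/\gamma}$.

In each part, the planar routine returns a maximum packing and an optimal colouring.

1. By Lemma 7 we may take $g(w)=w^2(w+1)$, which is superadditive. By (3), $\rho=O(k^{2/3})$. Thus (1) is at most $k^3+O(k^{8/3})$.

2. Replace the lines by segments long enough to preserve all intersections. The disjointness graph of coplanar lines is a disjoint union of cliques, namely the parallel classes. So we may take $g(w)=w$. Then $\rho=1$ and $t=0$, and (1) equals $k^2+2k-2$.

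3. Take $g=F_2$. This function is superadditive, because placing two planar families far apart adds both their clique numbers and their chromatic numbers. As $F_2(w)\le w^4$, (3) gives $\rho\le k^{3/4}$. Thus (1) is at most $F_2(k)+O(k^{11/4})$. ∎

## 5. Proof of Theorem 4

The construction uses a pigeonhole step in the style of Tutte's construction [2]. It also replaces an object by a flattened copy of a smaller configuration, as in [3, 4].

By a *ray* we mean a set $\{P+t(1,m):t\ge0\}$, with apex $P$ and slope $m$. We construct families $\mathcal H_k$ of rays with

$$\omega(\mathcal H_k)\le k,\qquad \chi(\mathcal H_k)\ge\binom{k+1}2.$$

Let $\mathcal H_1$ be a single ray. For $k\ge2$, put $N=\binom{k+1}2$ and $M=k2^N$.

**The new rays.** For $1\le i\le M$ and $1\le a\le k$, let $x_{i,a}$ be the ray with apex $P_i=(i,i^2)$ and slope $-a-\frac{i}{M+1}$. Rays with the same first index share their apex.

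If $i<j$, then $P_j$ lies strictly above $x_{i,a}$. Hence $x_{j,b}$ misses $x_{i,a}$ exactly when its slope is at least that of $x_{i,a}$. That is,

$$x_{i,a}\cap x_{j,b}=\emptyset\iff b<a\qquad(i<j).\tag{4}$$

**The copies of $\mathcal H_{k-1}$.** For $1\le i\le M$, consider the auxiliary ray

$$h_i:\quad y=2ix-i^2+\tfrac12,\qquad x\ge0.$$

For $i\ne j$, the rays $h_i$ and $h_j$ cross at abscissa $(i+j)/2>0$. The signed height of $P_j$ above $h_i$ is $(j-i)^2-\frac12$. Since $h_i$ has positive slope and $x_{j,a}$ has negative slope, they cross if $j\ne i$ and are disjoint if $j=i$.

All these facts follow from strict inequalities. They therefore persist under sufficiently small changes of the apexes and slopes of the rays $h_i$.

Let $\mathcal H^i$ be the image of $\mathcal H_{k-1}$ under the invertible affine map

$$(x,y)\mapsto\bigl(\varepsilon x,\ \tfrac12-i^2+2i\varepsilon x+\varepsilon^2y\bigr),\qquad \varepsilon>0.$$

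This map sends a ray of slope $m$ to a ray of slope $2i+\varepsilon m$, whose apex tends to that of $h_i$ as $\varepsilon\to0$. For sufficiently small $\varepsilon$ we obtain:

- **(A)** If $i\ne j$, every member of $\mathcal H^i$ meets every member of $\mathcal H^j$ and every ray $x_{j,a}$.
- **(B)** Every member of $\mathcal H^i$ is disjoint from every ray $x_{i,a}$.

Let $\mathcal H_k$ consist of all the rays $x_{i,a}$ and all members of the copies $\mathcal H^i$.

**Clique number.** A packing consisting only of rays $x_{i,a}$ has distinct first indices. By (4) it also has distinct second indices, so its size is at most $k$.

Now suppose that a packing contains a member of $\mathcal H^i$. By (A), it lies within $\mathcal H^i\cup\{x_{i,1},\dots,x_{i,k}\}$. It has at most $k-1$ members in $\mathcal H^i$, and at most one of the form $x_{i,a}$. Hence $\omega(\mathcal H_k)\le k$.

**Chromatic number.** Suppose that $\mathcal H_k$ is properly coloured with fewer than $N$ colours. Since $M=k2^N$, there are indices $i_1<\dots<i_k$ such that $\mathcal H^{i_1},\dots,\mathcal H^{i_k}$ all use exactly the same set $C$ of colours. By induction, $|C|\ge\binom k2$.

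By (4), the rays

$$x_{i_1,k},\ x_{i_2,k-1},\ \dots,\ x_{i_k,1}$$

are pairwise disjoint, so they have distinct colours. By (B), none of these colours is in $C$. At least $\binom k2+k=N$ colours are therefore used, a contradiction.

**Passing to segments.** Cut all rays at a vertical line far enough to the right that the disjointness graph is unchanged, and reflect in that line. This gives grounded segments with $\omega\le k$ and $\chi\ge\binom{k+1}2$. Grounded $x$-monotone curves satisfy $\chi\le\binom{\omega+1}2$ by [6, Theorem 1], so both inequalities are equalities. ∎
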